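\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}

\def\OO{\mathcal O}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\PP{\mathbb P}
\def\HH{\mathcal H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Hodge numbers of Albanese fibers are not derived invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct derived equivalent smooth complex projective fourfolds whose Albanese fibers are Calabi--Yau threefolds with different Hodge numbers. For fibers of any dimension $d\ge 3$, we show that a linear combination of Hodge numbers can be a derived invariant only if it is a combination of the numbers $h^{p,0}$. As applications, we answer in the negative a question of Caucci, Lombardi and Pareschi, and we show that the non-vanishing loci of the bundles of holomorphic forms are not derived invariants.
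\end{abstract}
\maketitle

\section{Introduction}

A conjecture usually attributed to Kontsevich predicts that derived equivalent smooth complex projective varieties have the same Hodge numbers. It is known up to dimension four (Popa--Schnell \cite{PS}, Antieau \cite{An}; see also \cite{Ab1}). The numbers $h^{1,0}$ and $h^{2,0}$ are invariant in every dimension (\cite{PS}, Abuaf \cite{Ab2}). In positive characteristic the analogous statement is false (Addington--Bragg \cite{AB}).

For irregular varieties it is natural to work relative to the Albanese map $a_X\colon X\to \Alb X$, and several theorems support this approach. Caucci and Pareschi \cite{CP} prove the invariance of the cohomology ranks of ${a_X}_*\omega_X$. Caucci, Lombardi and Pareschi prove that of the relative canonical ring \cite[Theorem C]{CLP}, and deduce that the canonical ring of the general Albanese fiber is invariant \cite[\S 5.4]{CLP}. When the Rouquier isomorphism
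\[
\Aut^0X\times \Pic^0X\;\cong\;\Aut^0Y\times \Pic^0Y
\]
of an equivalence carries $\Pic^0X$ to $\Pic^0Y$, the Albanese fibers are even derived equivalent (Lieblich--Olsson \cite{LO}, Caucci--Lombardi \cite[\S 3]{CL}). One may therefore expect the Hodge numbers of the Albanese fiber, or at least its Hochschild homology, to be invariant under every equivalence. We show that this is false.

\begin{theoremalpha}\label{A}
There exist smooth complex projective fourfolds $X$ and $Y$ with trivial canonical bundle such that:
\begin{itemize}
\item[(a)] $D(X)\cong D(Y)$;
\item[(b)] the Albanese maps of $X$ and $Y$ are \'etale locally trivial fibrations over elliptic curves, whose fibers $F_X$ and $F_Y$ are simply connected Calabi--Yau threefolds;
\item[(c)] $(h^{1,1},h^{2,1})(F_X)=(51,3)$ and $(h^{1,1},h^{2,1})(F_Y)=(31,7)$.
\end{itemize}
\end{theoremalpha}

The universal covers of $X$ and $Y$ are $\CC\times F_X$ and $\CC\times F_Y$. Thus the derived category determines neither the Betti numbers of the universal cover nor the Hodge numbers of the Beauville--Bogomolov factors.

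Our second result shows that, in fiber dimension at least three, the failure extends to the whole interior of the Hodge diamond.

\begin{theoremalpha}\label{B}
Let $d\ge 3$ and let $\lambda=\sum\lambda_{p,q}h^{p,q}$ be a rational linear combination of Hodge numbers of $d$-folds. Assume that $\lambda(F_X)=\lambda(F_Y)$ whenever $X$ and $Y$ are derived equivalent and have smooth Albanese maps with connected $d$-dimensional fibers $F_X$ and $F_Y$. Then, modulo Hodge symmetry and Serre duality, $\lambda$ is a linear combination of $h^{0,0},h^{1,0},\dots,h^{d,0}$.
\end{theoremalpha}

So the only combinations which can be derived invariants are birational invariants of the fiber, as is the canonical ring treated in \cite{CLP}. In particular, for $d\geq 3$ none of the following numbers attached to the Albanese fiber is a derived invariant:
\begin{itemize}
\item $h^{p,q}$ for $0<p,q<d$, and the Betti numbers $b_2,\dots,b_{2d-2}$;
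\item the dimension of the Hochschild homology group $HH_k$ for $|k|\le d-2$;
\item the topological Euler characteristic and, for even $d$, the signature.
\end{itemize}

\medskip
\noindent{\bf Relative Hochschild structure and non-vanishing loci.}
By \cite[Theorem B(b)]{CLP}, the sheaves $\bigoplus_{p-q=k}R^qc_*(\Omega^p\otimes\omega^{\otimes m})$ are derived invariants when $c$ is the Albanese--Iitaka morphism. At the end of \cite[\S 5.2]{CLP} it is asked whether they have a similar invariance over the Albanese variety. A related problem concerns the loci
\[
V^q(\Omega^p_X)=\{\alpha\in\Pic^0X\mid H^q(X,\Omega_X^p\otimes P_\alpha)\ne 0\}.
\]
Popa \cite{Po} conjectured their derived invariance for $p=\dim X$, and Lombardi \cite{Lo} studied them for all $p$.

\begin{theoremalpha}\label{C}
The fourfolds $X$ and $Y$ of Theorem \ref{A} can be chosen so that:
\begin{itemize}
\item[(a)] for every $m\in\ZZ$, the sheaves
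\[
\bigoplus_{p-q=2}R^q{a_X}_*(\Omega_X^p\otimes\omega_X^{\otimes m})
\qquad\text{and}\qquad
\bigoplus_{p-q=2}R^q{a_Y}_*(\Omega_Y^p\otimes\omega_Y^{\otimes m})
\]
are locally free of ranks $3$ and $7$, respectively;
\item[(b)] $V^1(\Omega^3_X)$ consists of one point and $V^1(\Omega^3_Y)$ consists of two points.
\end{itemize}
\end{theoremalpha}

The invariance in \cite[Theorem C]{CLP} is up to pullback and twisting by line bundles, and these operations preserve ranks. Hence (a) answers the above question in the negative. Part (b) shows that Popa's conjecture does not extend to the other bundles of forms.

\medskip
\noindent{\bf Motivic classes.}
Let $X^{can}_a=\Proj\bigoplus_{m\ge0}{a_X}_*\omega_X^{\otimes m}$ be the Albanese relative canonical model. Following \cite{IMOU}, let $K_0'(\mathrm{Var}/\CC)$ be the quotient of the Grothendieck ring of varieties by the ideal generated by differences of isogenous abelian varieties. In the arXiv version of \cite{CLP}, to which our references point, Theorem D(a) asserts that the class of $X^{can}_a$ in this ring is a derived invariant. A separate example shows that this statement needs to be corrected.

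\begin{theoremalpha}\label{D}
There exist derived equivalent smooth projective surfaces $S_1$ and $S_2$ with finite Albanese maps, so that $(S_i)^{can}_a=S_i$, such that $[S_1]\ne[S_2]$ in $K_0'(\mathrm{Var}/\CC)$.
\end{theoremalpha}

These results do not settle the conjecture of Kontsevich, nor Popa's conjecture on the canonical bundle. The fourfolds we construct have the same Hodge numbers as each other (Remark \ref{same}).

\medskip
The proofs go as follows. In \S\ref{construction} we let $\Gamma=(\ZZ/2)^2$ act on an abelian threefold $A$, on its dual $\widehat A$, and on an auxiliary variety $Z$. Mukai's equivalence \cite{Mu} and the McKay correspondence \cite{BKR} make crepant resolutions of $(A\times Z)/\Gamma$ and $(\widehat A\times Z)/\Gamma$ derived equivalent. This way of producing equivalences is well known (Ploog \cite{Pl}; see also Krug--Sosna \cite{KrS}), and dual abelian fibrations were used by Schnell \cite{Sch} to show that the fundamental group is not a derived invariant. The new point is that the Albanese fiber is built from an abelian \emph{subvariety} of $A$, whereas duality exchanges subvarieties and quotients. The two fibers therefore come from isogenous abelian surfaces on which $\Gamma$ has different fixed loci. Theorem \ref{main} computes the effect on Hodge numbers, and Theorems \ref{A}, \ref{B} and \ref{C} follow in \S\ref{applications} by varying $Z$. The two threefolds of Theorem \ref{A} are themselves classical: they are of Borcea--Voisin type (\cite{Bo}, \cite{Vo}) and occur in the classification of Donagi--Wendland \cite{DW}. Theorem \ref{D} is proved in \S\ref{motivic}.

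\section{Background material}

\subsection{Notation}
Unless it is presented as a quotient, a variety is smooth, irreducible and projective over $\CC$. We write $D(M)$ for the bounded derived category of coherent sheaves on $M$. If a finite group $\Gamma$ acts on $M$, then $D^\Gamma(M)$ denotes the equivariant derived category. The Hodge polynomial of a smooth projective scheme $M$ is
\[
P(M)=\sum_{p,q} h^{p,q}(M)\,u^pv^q,
\]
and $P(M)^\Gamma$ is the same sum formed with the $\Gamma$-invariant part of cohomology. Throughout,
\[
\mathsf a=1+uv,\qquad \mathsf b=u+v,\qquad \mathsf c=uv .
\]
The numbers $\dim HH_k(M)=\sum_{p-q=k}h^{p,q}(M)$ are derived invariants \cite[Proposition 5.39]{Hu}.

\subsection{The equivariant Fourier--Mukai transform}
Let a finite group $\Gamma$ act on an abelian variety $A$ by group automorphisms, and let $g\in\Gamma$ act on $\widehat A$ as $\widehat g^{\,-1}$. The Poincar\'e bundle $\mathcal P$ is invariant under the diagonal action, and its rigidification at the origin gives it a linearization. For any $\Gamma$-variety $Z$, the sheaf $\mathcal P\boxtimes\OO_{\Delta_Z}$ is thus a linearized kernel. It defines an equivalence $D(A\times Z)\to D(\widehat A\times Z)$ by \cite{Mu}. An equivalence whose kernel is linearized for the diagonal action induces an equivalence of the equivariant categories \cite[Lemma 5]{Pl}. Therefore
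\begin{equation}\label{eqFM}
D^\Gamma(A\times Z)\;\cong\; D^\Gamma(\widehat A\times Z).
\end{equation}

\subsection{The McKay correspondence}
From now on $\Gamma=(\ZZ/2)^2$. For a faithful action on a variety $M$, let $\Hilb^\Gamma(M)$ be the closure of the locus of free orbits in the Hilbert scheme of $\Gamma$-clusters.

The invariant functions on a flat family of clusters are exactly the functions on its base. So, given an invariant morphism $M\to B$, the scheme of clusters is a $B$-scheme whose formation commutes with base change. Closures commute with smooth base change, and hence
\begin{equation}\label{basechange}
\Hilb^\Gamma(M)\times_BB'\;\cong\;\Hilb^\Gamma(M\times_BB')\qquad\text{for $B'\to B$ smooth.}
\end{equation}
In particular $\Hilb^\Gamma(T\times M)=T\times\Hilb^\Gamma(M)$ if $\Gamma$ acts trivially on the smooth variety $T$.

\begin{proposition}\label{mckay}
Let $\Gamma$ act faithfully on a variety $M$ of dimension $n\ge3$. Assume that, at every point, the tangent representation of the stabilizer is the sum of a trivial representation and a three-dimensional representation of determinant one. Then $\widetilde M=\Hilb^\Gamma(M)$ is a projective crepant resolution of $M/\Gamma$, there is an equivalence $D(\widetilde M)\cong D^\Gamma(M)$, and
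\begin{equation}\label{orbifold}
P(\widetilde M)=P(M)^\Gamma+\mathsf c\sum_{g\ne1}P(M^g)^\Gamma .
\end{equation}
\end{proposition}

\begin{proof}
By \cite[Theorem 1.1]{BKR}, the first two assertions hold provided that $\omega_M$ is locally trivial as a $\Gamma$-sheaf and that $\dim \widetilde M\times_{M/\Gamma}\widetilde M\le n+1$. The first condition holds because the stabilizers act with determinant one. For the second, near the image of a point $x$ the morphism $\widetilde M\to M/\Gamma$ is analytically the product of $\CC^{n-3}$ with $\Hilb^{\Gamma_x}(\CC^3)\to\CC^3/\Gamma_x$. The latter is a birational morphism of irreducible threefolds. Its exceptional locus has dimension at most $2$, so its fiber square has dimension at most $4$, as required.

The Hodge numbers of a crepant resolution equal the orbifold Hodge numbers (\cite{Ba}, \cite{Ya}). For an abelian group these are obtained by summing the invariant cohomology of the loci $M^g$, shifted by the age of $g$. Here every $g\ne1$ acts at its fixed points with eigenvalues $(-1,-1,1,\dots,1)$, so it has age one. This gives \eqref{orbifold}.
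\end{proof}

\subsection{Formal Hodge diamonds}
Let $\HH_d$ be the $\mathbb Q$-vector space of polynomials $\sum_{0\le p,q\le d}h^{p,q}u^pv^q$ satisfying $h^{p,q}=h^{q,p}=h^{d-p,d-q}$, and put $\HH_d=0$ for $d<0$. Then $\HH_d\cdot\HH_e\subset\HH_{d+e}$. We regard $\mathsf a,\mathsf b$ as elements of $\HH_1$ and $\mathsf c$ as an element of $\HH_2$. The next lemma is part of the description of the Hodge ring by Kotschick and Schreieder \cite{KS}.

\begin{lemma}\label{ring}
The common kernel of $h^{0,0},\dots,h^{d,0}$ in $\HH_d$ is $\mathsf c\,\HH_{d-2}$. The space $\HH_d$ is spanned by the monomials $\mathsf a^i\mathsf b^j\mathsf c^k$ with $i+j+2k=d$.
\end{lemma}

\begin{proof}
If all the $h^{p,0}$ vanish, then by symmetry the whole boundary of the diamond vanishes. This gives the first assertion. Setting $v=0$ sends $\mathsf a^{d-j}\mathsf b^j$ to $u^j$, so these $d+1$ elements span a complement of $\mathsf c\,\HH_{d-2}$. The second assertion follows by induction on $d$.
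\end{proof}

\section{Dual abelian threefolds and their quotients}\label{construction}

\subsection{Setting and notation}
Let $E_0,E_1,E_2$ be elliptic curves and let $e_i\in E_i$ be points of order two. Write $\Gamma=\langle s_1,s_2\rangle$, and let $s_i$ act on $E_0\times E_1\times E_2$ as $-1$ on $E_i$ and as the identity on the other factors. The action descends to
\[
A=(E_0\times E_1\times E_2)/\langle(e_0,e_1,e_2)\rangle .
\]
Let $E_i'$ be the dual of $E_i/\langle e_i\rangle$, and let $e_i'\in E_i'$ generate the kernel of the dual isogeny $E_i'\to\widehat E_i$. The group $\Gamma$ acts on $E_0'\times E_1'\times E_2'$ by the same sign changes. Put
\begin{align*}
K&=E_1\times E_2, & \kappa&=(e_1,e_2)\in K,\\
K'&=(E_1'\times E_2')/\langle(e_1',e_2')\rangle, & \kappa'&=[(e_1',0)]\in K'.
\end{align*}
The points $\kappa$ and $\kappa'$ are fixed by $\Gamma$.

\begin{lemma}\label{dual}
There are $\Gamma$-equivariant isomorphisms
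\[
A\cong(E_0\times K)/\langle(e_0,\kappa)\rangle,\qquad
\widehat A\cong(E_0'\times K')/\langle(e_0',\kappa')\rangle .
\]
\end{lemma}

\begin{proof}
The first holds by definition. For the second, dualize the equivariant isogenies $\prod E_i\to A\to\prod E_i/\langle e_i\rangle$ to obtain
\[
\textstyle\prod E_i'\longrightarrow\widehat A\longrightarrow\prod\widehat E_i .
\]
The kernel $\prod\langle e_i'\rangle$ of the composition is the character group of $\prod\langle e_i\rangle$, and $(e_i')$ is the basis dual to $(e_i)$. The kernel of the first arrow consists of the characters that are trivial on $(e_0,e_1,e_2)$. It is generated by $(0,e_1',e_2')$ and $(e_0',e_1',0)$, which gives the claim.
\end{proof}

The surfaces $K$ and $K'$ have isomorphic cohomology as bigraded representations of $\Gamma$, but their fixed loci differ. Set
\[
\mu(K)=4,\qquad \mu(K')=2.
\]

\begin{lemma}\label{fixed}
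Let $L$ be either $K$ or $K'$, and let $\mu=\mu(L)$.
\begin{itemize}
\item[(i)] For $i=1,2$, the fixed locus of $s_i$ on $L$ is a disjoint union of $\mu$ elliptic curves. Each of them is preserved by $\Gamma$, with quotient $\PP^1$.
\item[(ii)] The element $s_1s_2$ has $16$ fixed points on $L$. Of these, $4\mu$ are fixed by $\Gamma$, and the others form $8-2\mu$ orbits of length two.
\end{itemize}
\end{lemma}

\begin{proof}
By symmetry we may take $i=1$. The fixed locus on $K$ is $E_1[2]\times E_2$. The class of $(x,y)$ in $K'$ is fixed by $s_1$ if and only if $(2x,0)\in\langle(e_1',e_2')\rangle$, that is, if and only if $2x=0$. So the fixed locus on $K'$ is $(E_1'[2]\times E_2')/\langle(e_1',e_2')\rangle$, which consists of two copies of $E_2'$. In both cases $s_2$ acts on each component as $y\mapsto-y$. This proves (i), and shows that each component contains exactly four points fixed by $\Gamma$. Since $s_1s_2=-1_L$, assertion (ii) follows.
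\end{proof}

\subsection{Main result}
Let $Z$ be a variety with an involution $\iota\neq\mathrm{id}$. We call $(Z,\iota)$ \emph{admissible} if the fixed locus of $\iota$ is a smooth divisor $R$, possibly disconnected, and if $Z$ has no non-zero invariant holomorphic one-form. Write $P(Z)=P^++P^-$ according to the eigenspaces of $\iota$. We let both $s_1$ and $s_2$ act on $Z$ as $\iota$, and define
\begin{align*}
X_Z&=\Hilb^\Gamma(A\times Z), & F_Z&=\Hilb^\Gamma(K\times Z),\\
Y_Z&=\Hilb^\Gamma(\widehat A\times Z), & F_Z'&=\Hilb^\Gamma(K'\times Z).
\end{align*}

\begin{theorem}\label{main}
Let $(Z,\iota)$ be admissible. Then these four schemes are smooth projective varieties, and:
\begin{itemize}
\item[(1)] $D(X_Z)\cong D(Y_Z)$.
\item[(2)] The Albanese varieties of $X_Z$ and $Y_Z$ are $B=E_0/\langle e_0\rangle$ and $B'=E_0'/\langle e_0'\rangle$, and
\[
X_Z\times_BE_0\cong E_0\times F_Z,\qquad Y_Z\times_{B'}E_0'\cong E_0'\times F_Z'
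\]
over $E_0$ and $E_0'$. In particular the Albanese fibers are $F_Z$ and $F_Z'$.
\item[(3)] The Hodge polynomials of $F_Z$ and $F'_Z$ are the values at $\mu=4$ and $\mu=2$ of
\begin{equation}\label{formula}
\mathsf a^2P^++\mathsf b^2P^-+8\,\mathsf c\,P(Z)+2\mu\,\mathsf c\,\bigl(P^+-P^-+\mathsf a\,P(R)\bigr).
\end{equation}
Hence
\begin{equation}\label{difference}
P(F_Z)-P(F_Z')=4\,\mathsf c\,\bigl(P^+-P^-+\mathsf a\,P(R)\bigr).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
We first check the hypothesis of Proposition \ref{mckay} for the four actions. Consider the tangent directions to the two elliptic curves on which $\Gamma$ acts non-trivially, together with the normal direction to $R$ in $Z$. At a point lying over $R$, those among $s_1$, $s_2$, $s_1s_2$ which fix the point act on these three directions with signs
\[
(-,+,-),\qquad (+,-,-),\qquad (-,-,+),
\]
and trivially on the remaining ones. At a point not lying over $R$, the stabilizer is contained in $\langle s_1s_2\rangle$, which acts trivially on $Z$. So Proposition \ref{mckay} applies. Together with \eqref{eqFM} it gives
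\[
D(X_Z)\cong D^\Gamma(A\times Z)\cong D^\Gamma(\widehat A\times Z)\cong D(Y_Z),
\]
which is (1).

\medskip
We prove (3) by computing the terms of \eqref{orbifold} for $M=L\times Z$, where $L$ is $K$ or $K'$. Let $\chi_i$ be the character of $\Gamma$ with $\chi_i(s_j)=-1$ exactly when $i=j$. The equivariant Hodge polynomials of $L$ and $Z$ are
\[
(\mathsf a+\mathsf b\chi_1)(\mathsf a+\mathsf b\chi_2)\qquad\text{and}\qquad P^++P^-\chi_1\chi_2 .
\]
Therefore
\[
P(M)^\Gamma=\mathsf a^2P^++\mathsf b^2P^-.
\]
For $i=1,2$ we have $M^{s_i}=L^{s_i}\times R$, and $\Gamma$ acts trivially on $R$. By Lemma \ref{fixed}(i),
\[
P(M^{s_i})^\Gamma=\mu\,\mathsf a\,P(R).
\]
Finally $M^{s_1s_2}=L[2]\times Z$. A point of $L[2]$ fixed by $\Gamma$ contributes $P^+$, and an orbit of length two contributes $P(Z)$. By Lemma \ref{fixed}(ii),
\[
P(M^{s_1s_2})^\Gamma=4\mu P^++(8-2\mu)P(Z)=8P(Z)+2\mu(P^+-P^-).
\]
Substituting in \eqref{orbifold} gives \eqref{formula}.

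\medskip
For (2), Lemma \ref{dual} provides a $\Gamma$-invariant morphism $A\to B$ with $A\times_BE_0\cong E_0\times K$ equivariantly. It induces a morphism $f\colon X_Z\to B$, and \eqref{basechange} yields $X_Z\times_BE_0\cong E_0\times F_Z$. The coefficient of $u$ in \eqref{formula} equals that of $P^+$, which is zero by admissibility. Hence $q(F_Z)=0$ and
\[
1\le q(X_Z)\le q(E_0\times F_Z)=1 .
\]
Since $f$ has connected fibers, it is the Albanese map. The same argument applies to $Y_Z$, using the second isomorphism of Lemma \ref{dual}.
\end{proof}

\section{Hodge numbers of Albanese fibers}\label{applications}

\subsection{Proof of Theorem \ref{A}}\label{fourfolds}
Let $Z$ be an elliptic curve with $\iota=-1$, and put $X=X_Z$, $Y=Y_Z$. The pair $(Z,\iota)$ is admissible, with $P^+=\mathsf a$, $P^-=\mathsf b$ and $P(R)=4$. The group $\Gamma$ preserves the holomorphic volume forms of the abelian varieties $A\times Z$, $\widehat A\times Z$, $K\times Z$ and $K'\times Z$. The four crepant resolutions thus have trivial canonical bundle. By Theorem \ref{main}, the fourfolds $X$ and $Y$ are derived equivalent, and their Albanese maps are \'etale locally trivial with fibers satisfying
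\begin{equation}\label{numbers}
P(F_X)=\mathsf a^3+\mathsf b^3+48\,\mathsf{ac},\qquad
P(F_Y)=\mathsf a^3+\mathsf b^3+28\,\mathsf{ac}+4\,\mathsf{bc}.
\end{equation}
The coefficients of $uv$ and $u^2v$ are $(51,3)$ and $(31,7)$, while $h^{1,0}=h^{2,0}=0$ in both cases.

It remains to prove that the fibers are simply connected. Resolving quotient singularities does not change the fundamental group \cite[Theorem 7.8]{Ko}, so we may consider
\[
(L\times Z)/\Gamma=\CC^3/(\Lambda\rtimes\Gamma),\qquad \Lambda=H_1(L,\ZZ)\oplus H_1(Z,\ZZ),
\]
where $L$ is $K$ or $K'$. By \cite{Ar}, its fundamental group is the quotient of $\Lambda\rtimes\Gamma$ by the subgroup generated by the elements having a fixed point. This subgroup contains $\Gamma$. It also contains every $\ell\in\Lambda$ such that $g\ell=-\ell$ for some $g\in\Gamma$, since $x\mapsto gx+\ell$ fixes $\ell/2$. Taking $g=s_1s_2$ we obtain $H_1(L,\ZZ)$, and taking $g=s_1$ we obtain $H_1(Z,\ZZ)$. The quotient is therefore trivial. \qed

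\subsection{Proof of Theorem \ref{B}}
Let $J_d\subset\HH_d$ be the span of the differences $P(F_X)-P(F_Y)$, for all pairs $X,Y$ as in the statement. By Lemma \ref{ring} it suffices to prove that
\begin{equation}\label{goal}
\mathsf c\,\HH_{d-2}\subset J_d\qquad\text{for }d\ge3 .
\end{equation}
Indeed, $\lambda$ then vanishes on the common kernel of the $h^{p,0}$, so its restriction to $\HH_d$ is a linear combination of them.

We claim first that $J_d\cdot\HH_e\subset J_{d+e}$. If $D(X)\cong D(Y)$, then $D(X\times W)\cong D(Y\times W)$ for every variety $W$, and the Albanese map of a product is the product of the Albanese maps. Take $W$ to be $\PP^1$, a bielliptic surface, or $\PP^2$. Its Albanese map is smooth, with fiber $\PP^1$, an elliptic curve, or $\PP^2$. The Hodge polynomials of these fibers are
\[
\mathsf a,\qquad \mathsf a+\mathsf b,\qquad \mathsf a^2-\mathsf c .
\]
By Lemma \ref{ring} their products span every $\HH_e$, and the claim follows.

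Next we apply \eqref{difference} to three admissible pairs.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
Z&\iota&P^+&P^-&P(R)&P(F_Z)-P(F'_Z)\\ \hline
\PP^1&z\mapsto-z&\mathsf a&0&2&12\,\mathsf{ac}\\
\text{elliptic curve}&-1&\mathsf a&\mathsf b&4&20\,\mathsf{ac}-4\,\mathsf{bc}\\
\PP^1\times\PP^1&(z,w)\mapsto(w,z)&\mathsf a^2-\mathsf c&\mathsf c&\mathsf a&8\,\mathsf a^2\mathsf c-8\,\mathsf c^2
\end{array}
\]
The first two rows give $\mathsf{ac},\mathsf{bc}\in J_3$. By the claim $\mathsf a^2\mathsf c\in J_4$, so the third row gives $\mathsf c^2\in J_4$. For $d\ge3$, the space $\mathsf c\,\HH_{d-2}$ is spanned by monomials in $\mathsf a,\mathsf b,\mathsf c$ having one of $\mathsf{ac}$, $\mathsf{bc}$, $\mathsf c^2$ as a factor. The claim now yields \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{C}}
Let $X$ and $Y$ be the fourfolds of \S\ref{fourfolds}.

\smallskip
(a) The canonical bundles are trivial, so we may assume $m=0$. After the \'etale base change $E_0\to B$, the Albanese map of $X$ becomes the projection $E_0\times F_X\to E_0$. By the K\"unneth formula, $R^q{a_X}_*\Omega_X^p$ is locally free of rank
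\[
h^{p,q}(F_X)+h^{p-1,q}(F_X).
\]
In view of \eqref{numbers}, the sum of these ranks over $p-q=2$ is $h^{2,1}(F_X)=3$. For $Y$ it is $h^{2,1}(F_Y)=7$.

\smallskip
(b) Let $\pi\colon E_0\times F_X\to X$ be the \'etale double cover, so that $\pi_*\OO=\OO_X\oplus P_{\alpha_0}$ for a point $\alpha_0\in\Pic^0X=\Pic^0B$ of order two. For every $\alpha\in\Pic^0X$, the space $H^1(X,\Omega^3_X\otimes P_\alpha)$ is a direct summand of $H^1(E_0\times F_X,\Omega^3\otimes\pi^*P_\alpha)$. By the K\"unneth formula, the latter vanishes unless $\alpha$ becomes trivial on $E_0$. Thus $V^1(\Omega^3_X)\subset\{0,\alpha_0\}$, and
\begin{equation}\label{sumX}
h^{3,1}(X)+h^1(\Omega^3_X\otimes P_{\alpha_0})=h^{3,1}(E_0\times F_X)=h^{2,1}(F_X)+1=4 .
\end{equation}
In the same way $V^1(\Omega^3_Y)\subset\{0,\beta_0\}$ for a point $\beta_0$ of order two, and
\begin{equation}\label{sumY}
h^{3,1}(Y)+h^1(\Omega^3_Y\otimes P_{\beta_0})=8 .
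\end{equation}

The coefficient of $u^3v$ in $P(A\times Z)^\Gamma=(\mathsf a+\mathsf b)(\mathsf a^3+\mathsf b^3)$ is $4$, so $h^{3,1}(X)\ge4$ by \eqref{orbifold}. Then \eqref{sumX} shows that $h^{3,1}(X)=4$ and $V^1(\Omega_X^3)=\{0\}$.

The numbers $h^{2,0}$ and $h^{4,2}$ vanish for $X$ and $Y$, because they vanish for the double covers. The derived invariance of $HH_2$ therefore gives $h^{3,1}(Y)=4$. By \eqref{sumY} we have $h^1(\Omega^3_Y\otimes P_{\beta_0})=4$, and so $V^1(\Omega^3_Y)=\{0,\beta_0\}$. \qed

\begin{remark}\label{same}
The fourfolds $X$ and $Y$ have the same Hodge numbers. The covering involution of $\pi$ is the product of a translation of $E_0$ and an involution of $F_X$ preserving the volume form. So $P(X)$ is $\mathsf a+\mathsf b$ times the Hodge polynomial of the invariant cohomology of $F_X$, and likewise for $Y$. Since $h^{3,1}(X)=h^{3,1}(Y)=4$, both polynomials have the form
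\[
(\mathsf a+\mathsf b)(\mathsf a^3+\mathsf b^3+k\,\mathsf{ac}).
\]
The integer $k$ is determined by $\dim HH_0$, which is a derived invariant.
\end{remark}

\section{The class of the relative canonical model}\label{motivic}

\subsection{The surfaces}
Let $C$ be a curve of genus at least three with no non-trivial automorphism. Let $E$ be an elliptic curve such that $\Aut(E,0)=\{\pm1\}$ and every morphism $C\to E$ is constant. The group $E(C)=E(\CC)$ is divisible, so the Kummer sequence shows that
\[
H^1(C,E[5])\longrightarrow H^1_{\text{\'et}}(C,E)
\]
is injective. Let $\xi$ be a non-zero element of its image, necessarily of order five. For $k=1,2$, let $S_k\to C$ be the $E$-torsor of class $k\xi$.

There is a finite \'etale morphism $S_k\to S_k/E[5]\cong C\times E$. Hence $S_k$ is a smooth projective surface with finite Albanese map, and it contains no rational curves. Every line bundle is relatively ample for a finite morphism, so $(S_k)^{can}_a=S_k$.

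The preimage of $C\times\{0\}$ in $S_1$ is a divisor of degree $25$ on the fibers over $C$. By Bridgeland's theorem \cite{Br}, a relatively minimal elliptic surface is derived equivalent to its relative Jacobian of degree $k$ whenever $k$ is prime to the fiber degree of some divisor. As $S_2\cong\Pic^2_{S_1/C}$, we obtain $D(S_1)\cong D(S_2)$.

\begin{lemma}\label{stable}
The surface $S_1$ is not stably birational to $S_2$, nor to any product $T\times W$ of varieties in which $T$ is abelian of positive dimension.
\end{lemma}

\begin{proof}
The base of the maximal rationally connected fibration is a stable birational invariant, and it is not uniruled \cite{GHS}. For $S_k$ it is $S_k$ itself.

If $S_1$ and $S_2$ were stably birational, they would therefore be birational, hence isomorphic since both are minimal. An isomorphism must preserve the elliptic fibrations, because $C$ has genus at least two. It induces the identity on $C$, and its linear part on the fibers is $\pm1$. This gives $2\xi=\pm\xi$, which is impossible for an element of order five.

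If $S_1$ were stably birational to $T\times W$, it would be birational to $T\times W_0$, where $W_0$ is the base of the maximal rationally connected fibration of $W$. The resulting map $T\times W_0\dashrightarrow C$ is constant along $T$ and has connected general fiber. So $T$ is an elliptic curve and $W_0$ is birational to $C$. Then $S_1\to C$ has a section, contradicting $\xi\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{D}}
By Larsen and Lunts \cite{LL}, there is a ring homomorphism $K_0(\mathrm{Var}/\CC)\to\ZZ[\mathrm{SB}]$ sending a smooth projective variety to its stable birational class. Taking the coefficient of the class of $S_1$ gives an additive map
\[
\theta\colon K_0(\mathrm{Var}/\CC)\longrightarrow\ZZ .
\]
The Grothendieck ring is generated as a group by smooth projective varieties. So the ideal defining $K_0'(\mathrm{Var}/\CC)$ is generated as a group by the elements $[T\times W]-[T'\times W]$, where $W$ is smooth projective and $T,T'$ are isogenous abelian varieties of positive dimension. By Lemma \ref{stable}, the map $\theta$ vanishes on these elements, while $\theta([S_1])=1$ and $\theta([S_2])=0$. \qed

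\begin{remark}
The argument in \cite[\S 6.1]{CLP} writes the class of a torsor under an abelian variety as the product of the classes of the base and of the fiber. Such a torsor need not be Zariski locally trivial, and the formula fails for $S_1\to C$. Since $\theta$ kills all multiples of the class of the affine line, our example says nothing about the localized and completed ring of \cite[Theorem D(b)]{CLP}.
\end{remark}

\section{Further results and questions}

\subsection{Rouquier stability}
No equivalence between the fourfolds of Theorem \ref{A} has a Rouquier isomorphism carrying $\Pic^0X$ to $\Pic^0Y$. Otherwise $F_X$ and $F_Y$ would be derived equivalent by \cite[\S 3]{CL}, whereas their groups $HH_1$ have dimensions $3$ and $7$. So the stability hypothesis in that theorem cannot be dropped, even if one is allowed to change the equivalence.

\subsection{Variants}
Let $X$ and $Y$ be as in Theorem \ref{A}. For $0\le i\le r$, the varieties $X^i\times Y^{r-i}$ are derived equivalent to one another, and their Albanese fibers have $h^{1,1}=31r+20i$. Hence the number of Hodge diamonds of Albanese fibers within one derived equivalence class can be arbitrarily large. Multiplying by curves of genus at least two leaves the Albanese fibers unchanged, and gives examples of every positive Kodaira dimension.

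The right-hand side of \eqref{difference} is divisible by $uv$, so our construction never changes the numbers $h^{p,0}$ of the fiber. This leaves the converse of Theorem \ref{B}, which we do not address here.

\begin{question}
Are all the numbers $h^{p,0}$ of the general Albanese fiber derived invariants?
\end{question}

\end{document}
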